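# Large population asymptotics for a spatial SIS epidemic in a random environment: a power-mean threshold and a discontinuous transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a discrete-time SIS epidemic in a population made of groups of size $K$ indexed by $\mathbb Z^d$. The reproduction number $R$ is common to all groups and is redrawn independently at each step. The infinite-population equation is persistent when $\Lambda=\mathbb E\log R>0$. We prove that this is not the persistence criterion on the lattice, however large $K$ is: the epidemic can survive for some $K$ if and only if $\mathbb E[R^{-1/d}]<1$. Equivalently, the exponent $p^*$ that governs extinction times for finitely many groups must exceed $1/d$. When $0<p^*<1/d$, an outbreak lasts for a time $K^{p^*/(1-dp^*)+o(1)}$. Finally, we show that noise of any strength makes the phase transition discontinuous when $K$ is large. If the variance of $\log R$ is at least $K^{-c}$, the survival probability is either $0$ or at least $1-K^{-c}$, and the critical epidemic survives.

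## 1 Introduction

Since Lewontin and Cohen [15], persistence in a fluctuating environment has been read off a geometric mean. For SIS epidemics with finitely many groups and Markovian switching, Benaïm and Strickler [5] showed that the infinite-population model is persistent when the top Lyapunov exponent $\Lambda$ of its linearisation is positive. Prodhomme and Strickler [16] then considered populations of finite size $K$. They proved that for $\Lambda>0$ the mean extinction time is $K^{p^*+o(1)}$, where $p^*$ is the nontrivial zero of a moment Lyapunov exponent. This confirmed a conjecture of Bacaër [3]. In that setting $\Lambda$ decides persistence, and $p^*$ measures how long it lasts.

With infinitely many groups, an epidemic can last forever even though each group is finite. In a constant environment, the threshold for survival approaches that of the deterministic equation as local populations become large or well mixed [7, 9]. The transition is also continuous in the basic models [6, 11]. We show that both properties fail when the environment fluctuates in the same way everywhere.

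Our model is a discrete-time version of that of [16], with groups indexed by $\mathbb Z^d$. Let $R,R_1,R_2,\dots$ be i.i.d. with values in $[1/b,b]$, where $b\ge3$, and let each group contain $K\ge b$ individuals. At step $n$, each infective contacts each member of its own group and of the $2d$ adjacent groups, independently, with probability
$$\frac{R_n}{(2d+1)K}.$$
The infectives at time $n$ are the individuals contacted at step $n$. We start with the group at the origin fully infected, let $\tau^K$ be the extinction time, and put $\theta^K=\mathbb P(\tau^K=\infty)$. By time reversal, $\theta^K$ is also the long-run probability that a given group contains an infective when everybody is initially infected.

As $K\to\infty$, spatially constant proportions of infectives follow the recursion $x_n=1-e^{-R_nx_{n-1}}$. Its two exponents are
$$\Lambda=\mathbb E\log R,\qquad p^*=\sup\{p\ge0:\mathbb E[R^{-p}]\le1\}.$$

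**Theorem 1.1.**
1. *If $\mathbb E[R^{-1/d}]\ge1$, then $\theta^K=0$ for every $K$.*
2. *If $\mathbb E[R^{-1/d}]<1$, then $\theta^K\to1$ as $K\to\infty$.*

**Theorem 1.2.** *Assume that $\Lambda>0$ and $p^*\le1/d$. Then, in probability as $K\to\infty$,*
$$\frac{\log\tau^K}{\log K}\longrightarrow\frac{p^*}{1-dp^*}\in(0,\infty].$$

The geometric mean is thus replaced by the power mean of order $-1/d$, which is the harmonic mean when $d=1$. For example, let $R$ equal $1/2$ or $4$ with equal probabilities, so that $\Lambda>0$ and $p^*\approx0.694$. On $\mathbb Z^2$ the epidemic survives for large $K$. On $\mathbb Z$ it dies out for every $K$, after a time of about $K^{2.27}$.

The reason is as follows. A bad spell dividing the prevalence by $e^h$ occurs at rate about $e^{-p^*h}$. At time $t$ there are at most about $Kt^d$ infectives. Fatal spells therefore occur at rate $(Kt^d)^{-p^*}$, which is integrable only if $dp^*>1$.

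Our main result concerns the transition at fixed $K$.

**Theorem 1.3.** *There exist $c=c(d)>0$ and $K_0=K_0(d,b)$ with the following property. If $K\ge K_0$ and $\operatorname{Var}(\log R)\ge K^{-c}$, then one of two alternatives holds.*
1. *For almost every environment the mean number of infectives decays exponentially, and $\theta^K=0$.*
2. *$\theta^K\ge1-K^{-c}$.*

**Corollary 1.4.** *Let $R$ be non-constant, and use the environment $(\beta R_n)$ with $\beta>0$. For all large $K$ there is a critical value $\beta_c^K$ such that alternative 1 holds for $\beta<\beta_c^K$, and alternative 2 holds for $\beta\ge\beta^K_c$. In particular the critical epidemic survives. Moreover,*
$$\beta_c^K\longrightarrow\mathbb E[R^{-1/d}]^d\qquad\text{as }K\to\infty.$$

The closest rigorous work concerns oriented percolation with random time layers. Kesten, Sidoravicius and Vares [13] proved survival when bad layers are rare enough. See Hilário, Sá, Sanchis and Teixeira [12] for another proof, and Leproult and Vares [14] for critical bad layers. These papers give sufficient conditions for survival and do not treat the transition point.

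In physics, power-law lifetimes for the contact process with temporal disorder were found in [17]. The value $1/d$ of the lifetime exponent at criticality was predicted by Vojta and Hoyos [18]; see also [4]. They also predicted a continuous transition, with a critical density decaying like $1/\log t$, and left open whether their picture extends to weak noise. For our model the value $1/d$ is confirmed for noise of any strength, but the transition is discontinuous.

Since $\beta_c^K$ is not explicit, Theorem 1.3 cannot be proved by checking a sufficient condition on the parameters. We assume instead that the mean number of infectives does not decay exponentially, and deduce that deep bad spells must be summably rare. We then show that such rare spells are all crossed. This follows the spirit of the Aizenman–Newman discontinuity theorem [2]. The way bad spells merge is that of the renormalisation in [18] and of the Derrida–Retaux recursion [8]. Our multiscale argument belongs to the tradition of [10, 13].

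Section 2 describes the process and gives two moment estimates. Section 3 studies the mean number of infectives. In Section 4 we state a survival criterion and deduce the theorems from it. Open questions are listed in Section 5, and the longer proofs are in Section 6.

## 2 Description of the process and key estimates

### 2.1 Construction

A *point* is a pair (individual, time), and its *position* in $\mathbb Z^{d+1}$ is the pair (group, time). Distances are sup-norm distances between positions. *Layer $n$* consists of the edges from points at time $n-1$ to points at time $n$ in the same or an adjacent group. Given the environment, these edges are open independently with probability $R_n/((2d+1)K)$. Open paths define descendants and ancestors.

We write $P,E$ for probability and expectation given the environment, and $\mathbb P,\mathbb E$ for their averages. Put
$$S_n=\log(R_1\cdots R_n),\qquad V_n=K(2n+1)^d.$$
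For $s\le t$, define three functions of the layers $s+1,\dots,t$:

- $m(s,t)$ is the mean number of descendants at time $t$ of a point at time $s$. By symmetry it is also the mean number of ancestors at time $s$ of a point at time $t$.
- $\pi(s,t)$ is the probability that a point at time $s$ has a descendant at time $t$.
- $\rho(s,t)$ is the probability that a point at time $t$ has an ancestor at time $s$.

Reversing the order of the layers exchanges $\pi$ and $\rho$. Paths move by at most one group per step, and disjoint layers are independent. Hence, for $s\le t\le t'\le t''$,
$$\pi(s,t)\le m(s,t)\le\min(V_{t-s},\,e^{S_t-S_s}),\qquad \pi(s,t)\,m(t,t')\le m(s,t')\le m(s,t)\,m(t,t'),\tag{2.1}$$
$$\rho(s,t)\rho(t,t')\le\rho(s,t')\le\rho(t,t'),\qquad \pi(s,t')\le V_{t-s}\,\pi(t,t'),\tag{2.2}$$
$$m(s,t'')\le V_{t''-s}\,\pi(s,t)\,\rho(t',t'').\tag{2.3}$$

### 2.2 Two moment estimates

**Lemma 2.1.** *Let $Z_n$ be the number of descendants at time $n$ of a point at time $0$, and let $\Theta_n=\max_{0\le s\le t\le n}e^{S_t-S_s}$. Then*
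$$EZ_n^2\le e^{2S_n}\sum_{s=0}^ne^{-S_s},\qquad m(0,n)\ge e^{S_n}\Big(1-\frac{bn^2\Theta_n}K\Big).$$

**Proof.** Given the past, $Z_n$ is a sum of independent Bernoulli variables. Its mean lies between $R_n(Z_{n-1}-bZ_{n-1}^2/K)$ and $R_nZ_{n-1}$. The upper bound gives $EZ_n^2\le R_n^2EZ_{n-1}^2+e^{S_n}$, whence the first claim. The lower bound then gives $e^{-S_n}m(0,n)\ge e^{-S_{n-1}}m(0,n-1)-bn\Theta_n/K$. ∎

The next lemma is a spatial form of Agresti's bound for branching processes [1].

**Lemma 2.2.** *For all $n,n_0\ge1$,*
$$\frac{m(0,n)}{\rho(0,n)}\le1+\sum_{t=1}^{n\wedge n_0}m(0,t)+\mathbf 1_{n>n_0}\,K\sum_{|z|\le2n}\pi\big(0,\max(n_0,\lceil|z|/2\rceil)\big).$$

**Proof.** Let $Z$ count the ancestors at time $0$ of a fixed point at time $n$. By Cauchy–Schwarz, $m/\rho\le EZ^2/EZ$. It suffices to bound the mean of $Z$ given that a specified individual $x$ is an ancestor.

Order the paths from $x$ to the fixed point, and condition on which is the first open one. Off this path, the conditioning is a decreasing event. By Harris' inequality, the other edges are dominated by the product measure.

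Any other ancestor $y$ first meets the path at some time $t\ge1$, using only edges off the path. For a given $t$, the mean number of such $y$ is at most $m(0,t)$. We use this bound for $t\le n_0$. If $t>n_0$, we use instead that $y$ has a descendant at time $t$, and that $t$ is at least half the distance between $x$ and $y$. ∎

## 3 Complementary study of the mean number of infectives

### 3.1 The Lyapunov exponent at finite $K$

By (2.1) and Kingman's theorem, almost surely,
$$\frac1n\log m(0,n)\longrightarrow\Lambda^K:=\inf_{n\ge1}\frac1n\mathbb E\log m(0,n)\le0.$$
If $\Lambda^K<0$, alternative 1 of Theorem 1.3 holds.

**Lemma 3.1.** *If $\Lambda^K=0$, then every stopping time $\sigma$ of the environment satisfies*
$$\mathbb E\big[m(0,\sigma)^{-1/d};\ \sigma<\infty\big]\le1.$$

**Proof.** Suppose that $q=\mathbb P(m(0,n)\le\delta)>0$. Let $\sigma'$ be the first positive multiple of $n$ with $m(\sigma'-n,\sigma')\le\delta$. Then $\mathbb E\sigma'=n/q$ and $m(0,\sigma')\le K(3\sigma')^d\delta$. Iterating $\sigma'$ and using the law of large numbers gives $\mathbb E\log m(0,\sigma')\ge\Lambda^K\mathbb E\sigma'=0$. By Jensen's inequality, $q\le3n(K\delta)^{1/d}$.

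Hence $\mathbb E[m(0,n)^{-p}]\le C_{p,K}\,n$ for every $p<1/d$ and $n\ge1$. If $\sigma\le T$, iterating $\sigma$ a number $r$ of times gives
$$\mathbb E[m(0,\sigma)^{-p}]^r\le\sum_{n\le rT}\mathbb E[m(0,n)^{-p}]\le C_{p,K}(rT+1)^2.$$
Let $r\to\infty$, and then $p\uparrow1/d$. For a general $\sigma$, apply the result to $\sigma\wedge T$ and let $T\to\infty$. ∎

### 3.2 Deep bad spells are rare

Let $k_0$ be an integer with $6^d\le k_0\le\log_2K$. For $k\ge k_0$, put
$$g_k=2^kk^{2/d},\qquad \kappa=\inf\{k\ge k_0:K\pi(0,2^k)\ge g_k^{-d}\},\qquad \omega_k=g_k\,\mathbb P(\kappa>k).$$
On $\{\kappa>k\}$, the environment leaves on average fewer than one surviving ancestor per box of side $g_k$. Refilling such a box takes a time of order $g_k$. So $\omega_k$ measures the fraction of time lost at that scale.

**Proposition 3.2.** *If $\Lambda^K=0$ and $K$ is large enough in terms of $d$, then*
$$\sum_{k\ge k_0}k^{2/5}\omega_k\le C_d\,2^{k_0}K^{-1/(30d)}.$$

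The proof is in Section 6.1.

## 4 Main results

Fix $p>0$ and $\gamma\in(0,1/10]$, and put $\lambda=\lceil K^\varepsilon\rceil$. Exponents of $\lambda$ written $C,C_0,\dots$ depend only on $d$ and $\gamma$. We choose $\varepsilon$ small after these exponents. We then take $K$ large, uniformly over the laws on $[1/b,b]$ such that
$$\mathbb E[R^{-p}]\le1,\qquad\Lambda\ge\lambda^{-1/4}.\tag{4.1}$$
Let $D=-\inf_nS_n$. The maximal inequality for the supermartingale $e^{-pS_n}$ and Hoeffding's inequality give
$$\mathbb P(D\ge h)\le e^{-ph},\qquad\mathbb P(S_\lambda<1)\le e^{-\lambda^{1/3}}.\tag{4.2}$$

### 4.1 Balanced environments

The *letter* read from time $s$ is the interval $[s,s+n]$, where $n\ge1$ is the first integer such that
$$S_{s+n}-S_s\ge1,\qquad\text{or}\qquad S_{s+n}-S_s\le-\tfrac1{20}\log K,\qquad\text{or}\qquad n=\lambda.$$
It is *good* if $S_{s+n}-S_s\ge1$, and *bad* otherwise. Let $\mathsf B$ be the event that the letter read from $0$ is bad. By (4.2), $\mathbb P(\mathsf B)\le2K^{-p/20}$.

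Put
$$c_0=\lambda^{-32d},\quad L(t)=\log(K+t),\quad M(t)=\lambda^{C_0}L(t)^{1/30},\quad\Psi(t)=t\,L(t)^{1/10},$$
where $C_0$ is large. A *unit* is a good letter or a barrier. A *barrier* is defined recursively as an interval consisting of two parts:

- first a *wall* $[s,s+\ell]$, with $\ell\ge1$ and $\rho(s,s+\ell)\ge c_0$;
- then a *tail* of length at least $M(\ell)\ell$, which is a concatenation of units. The barriers among these units have length at most $\ell$, and the good letters among them make up at least half of the tail.

An interval is *balanced* if it is a concatenation of units.

**Proposition 4.1.** *Fix an environment in which $[0,T]$ is balanced.*
1. *We have $\rho(0,T)\ge\lambda^{-5}$.*
2. *Suppose that $T\ge\lambda^{26}$ and that all barriers have length at most $r$, where $r\ge\lambda^{16}$. Let $|z|\le\lambda^{-9}T/40$. Then, with probability at least $\lambda^{-5}$, a given point at position $(0,T)$ has an ancestor at time $0$ within distance $r$ of $z$.*
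3. *Suppose that every barrier starting at a time $s$ has length at most $s$. Then $P(\tau^K>T)\ge1-1/\lambda$. If also $T\ge\lambda^{26}$ and $S_n\ge-\log\lambda$ for $n\le\lambda^2$, then $m(0,T)\ge\lambda^{-20d}KT^d$.*

These bounds do not deteriorate with the number of barriers. They are proved in Sections 6.2 and 6.3.

### 4.2 A survival criterion

An *opening rule* is a stopping time $t_0$ of the environment, defined on $\mathsf B$, that is at least the length of the first letter. For $N\ge1$, put
$$W(N)=\mathbb E\Big[\min\big(\Psi(N),\ \Psi(t_0)\,\rho(0,t_0)^{-(1+\gamma)/d}\big);\ \mathsf B\Big],$$
where the minimum equals $\Psi(N)$ if $t_0\ge N$. Call a time window $[s,s+w]$ *fertile* if
$$m(s,n)\ge\lambda^{-21d}Kw^d\quad\text{for some }n\in[s,s+w].$$
Let $\mathcal H(N)$ be the statement that each window of length $w\in[\lambda^{27},N]$ is fertile with probability at least $1/2$.

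**Proposition 4.2.** *Let $c>0$, let $\varepsilon$ be small enough in terms of $d,\gamma,c$, and assume (4.1). Let $N_*\le\infty$. Suppose that there is an opening rule for which $\mathcal H(N)$ implies $W(N)\le K^{-c}$, for every integer $N\le N_*$. Then $\mathbb P(\tau^K>N)\ge1-2/\lambda$ for all such $N$.*

The proof is in Section 6.4. We now apply this criterion with two different opening rules.

### 4.3 The threshold and the extinction time

**Proof of Theorem 1.1, item 1.** If $\theta^K>0$, then $\Lambda^K=0$, and Lemma 3.1 gives $\mathbb E[m(0,2)^{-1/d}]\le1$. Two open paths can end at the same point, so $m(0,2)<R_1R_2$. Therefore $\mathbb E[R^{-1/d}]<1$. ∎

**Proof of Theorem 1.1, item 2, and of the lower bound in Theorem 1.2.** Let $t_0$ be the first $n$ such that
$$S_n\ge1,\qquad\text{or}\qquad n=\lambda,\qquad\text{or}\qquad S_n-\min_{s\le n}S_s\ge\log\frac K{2b^2\lambda^2}.$$
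This is an opening rule. Lemma 2.1 gives $m(0,t_0)\ge e^{S_{t_0}}/2$. Since $m(0,t)\le eb$ for $t\le t_0$, Lemma 2.2 with $n_0=\lambda$ gives $\rho(0,t_0)\ge\lambda^{-2}e^{S_{t_0}}$.

So $\rho(0,t_0)\ge\lambda^{-2}e^{-D}$ in all cases, and $\rho(0,t_0)\ge\lambda^{-5}\min(1,Ke^{-D})$ unless $S_\lambda<1$. With $X=(e^D/K)^{(1+\gamma)/d}$, we obtain
$$W(N)\le\lambda^C\Big(\mathbb P(\mathsf B)+\mathbb E[\Psi(N)\wedge X;\,X>1]+\mathbb E[\Psi(N)\wedge e^{(1+\gamma)D/d};\,S_\lambda<1]\Big).\tag{4.3}$$
By (4.2), $\mathbb P(X>x)\le K^{-p}x^{-q}$, where $q=dp/(1+\gamma)$.

Suppose that $\mathbb E[R^{-1/d}]<1$. Then $\Lambda>0$, and we can choose $p\in(1/d,p^*)$ and $\gamma$ such that $q>1$. The second term in (4.3) is $O(K^{-p})$. The third is smaller than any negative power of $K$, by Hölder's inequality and (4.2). Both bounds are uniform in $N$. Proposition 4.2 with $N_*=\infty$ gives $\theta^K\ge1-2/\lambda$.

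Suppose now that $\Lambda>0$ and $p^*\le1/d$. Take $p=p^*$, so that $q<1$, and let $N\le K^y$ with $y(1-q)<p^*$. The second term is $O(K^{-p^*}\Psi(N)^{1-q})$, which is at most a negative power of $K$. The third is negligible by (4.2). Hence $\mathbb P(\tau^K>\lfloor K^y\rfloor)\to1$. Letting $\gamma\to0$ gives the lower bound. ∎

**Proof of the upper bound in Theorem 1.2.** We may assume $p^*<1/d$. Take $p'\in(p^*,1/d)$. There exist $n$ and $h>0$ with $\mathbb P(S_n\le-h)\ge e^{-p'h}$. Otherwise $\mathbb E[R^{-p''}]^n$ would be bounded in $n$ for $p''\in(p^*,p')$.

Let $T=\lceil K^y\rceil$ with $y>p'/(1-dp')$, and let $H=\log(V_T\log K)$. Over a block of $n\lceil H/h\rceil$ steps, $S$ decreases by at least $H$ with probability at least $e^{-p'(H+h)}$. Since $T(KT^d)^{-p'}$ is a positive power of $K$, such a block occurs before time $T$ with probability tending to one. At its end, the mean number of infectives is at most $V_Te^{-H}=1/\log K$. ∎

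### 4.4 The critical epidemic

**Proof of Theorem 1.3.** Assume that $\Lambda^K=0$. As in Section 4.3, $\mathbb E[R^{-1/d}]<1$. We have $e^{-x}\ge1-x+c_bx^2$ for $|x|\le\log b$, with $c_b>0$. It follows that $\Lambda\ge c_b\operatorname{Var}(\log R)/d$. So (4.1) holds with $p=1/d$ if $\operatorname{Var}(\log R)\ge K^{-\varepsilon/5}$. Take $\gamma=1/10$ and $k_0=\lceil60\log_2\lambda\rceil$.

*The opening rule.* For each $k\ge k_0$, place consecutive windows in $[2^{k-1},2^k]$, the $i$-th having length $\lfloor2^{k-2}/i^2\rfloor$, for $1\le i\le2^{k/4}$. These lengths exceed $\lambda^{27}$.

If the first fertile window has index $i$, put $Y_k=i^2$ and let $n_k$ be the first time that witnesses its fertility. If no window is fertile, put $Y_k=2^kK$ and $n_k=2^k$. In both cases (2.1) gives
$$m(0,n_k)\ge\lambda^{-C}\,K\pi(0,2^k)\,2^{kd}\,Y_k^{-d}.\tag{4.4}$$
Let $t_0$ be the first time that is of one of the following two kinds.

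- (a) A time $n\le2^{k_0}$ with $m(0,n)\ge3$.
- (b) A time $n_k$ with $\rho(0,n_k)\ge\lambda^{-C_1}k^{-2}Y_k^{-d}$.

During a bad first letter $m(0,n)<e$, so this is an opening rule. In case (a), Lemma 2.2 gives $\rho(0,t_0)\ge1/(t_0+1)$.

Suppose that $\kappa=k$ and that no time of kind (a) occurs up to $n_k$. Apply Lemma 2.2 with $n_0=2^{k_0}$ and $n=n_k$. Its first sum is at most $3\cdot2^{k_0}$. Its last term is at most $C\sum_{k_0\le j<k}2^{jd}g_j^{-d}\le C$, by the definition of $\kappa$. Together with (4.4), this shows that $n_k$ is of kind (b) if $C_1$ is large enough. Consequently, for $k>k_0$, we have $t_0>2^{k-1}$ only if $\kappa\ge k$.

*The estimate.* Assume $\mathcal H(N)$. If $2^{k-1}<N$, then
$$\mathbb EY_k^2\le\sum_ii^42^{1-i}+2^{-\lfloor2^{k/4}\rfloor}4^kK^2\le C.$$
Moreover, $Y_k$ is independent of the first $2^{k-1}$ layers, which determine $\mathsf B$ and $\{\kappa\ge k\}$. If $k$ is the least index with $k\ge k_0$ and $2^{k-1}\ge N$, we bound the contribution of $\{t_0>2^{k-1}\}$ by $\Psi(2^k)$ times its probability. Altogether,
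$$W(N)\le\lambda^C\Big(\mathbb P(\mathsf B)+\sum_{k>k_0}\mathbb P(\kappa\ge k)\,2^kk^{2/d+3/10}\Big)\le\lambda^CK^{-1/(30d)},$$
by Proposition 3.2. Proposition 4.2 with $c=1/(60d)$ and $N_*=\infty$ gives $\theta^K\ge1-2/\lambda$. The theorem follows with exponent $\varepsilon/5$. ∎

**Proof of Corollary 1.4.** Both $\theta^K$ and $\Lambda^K$ are nondecreasing in $\beta$. Let $\beta_c^K=\inf\{\beta:\theta^K>0\}$. By Theorem 1.1, $\beta_c^K\to\mathbb E[R^{-1/d}]^d$. For large $K$, Theorem 1.3 applies on a fixed compact neighbourhood of this limit.

The set $\{\beta:\Lambda^K=0\}$ is closed, since it is defined by the conditions $\mathbb E\log m(0,n)\ge0$, $n\ge1$. It contains every $\beta>\beta_c^K$, hence also $\beta^K_c$. So alternative 2 holds at $\beta_c^K$ and above. Below $\beta_c^K$ we have $\theta^K=0$, so alternative 1 holds. ∎

## 5 Perspectives

Our proofs are for discrete time and i.i.d. environments. We expect the same results for the continuous-time switched model of [16], with the threshold $g(-1/d)=0$ in terms of its moment Lyapunov function $g$. We have not proved this. Time reversal is used in Proposition 3.2, and would need a substitute for non-reversible switching.

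Theorem 1.3 allows the noise to vanish as $K\to\infty$, but it does not cover arbitrarily weak noise at a fixed $K$. That case depends on the critical behaviour of the model in a constant environment.

Finally, we conjecture that $\beta_c^K$ approaches its limit at speed $K^{-1/(2d)+o(1)}$. On other transitive graphs, we expect $d$ to be replaced by the degree of volume growth.

## 6 Proofs

### 6.1 Proof of Proposition 3.2

In this section $C$ depends only on $d$. Put $\phi(t)=\mathbb E[\pi(0,t)^{-1/d}]$ and $u_k=\lceil g_k/36\rceil$. Let $r_k$ be the probability that $K\rho(0,n)\le g_k^{-d}$ for some $n\le u_k+2^k$. Note that $u_k+2^k\le g_k/12$ and $g_{k+1}\ge2g_k$.

**Step 1.** Starting from time $t$, place consecutive windows $[a_j,a_{j+1}]$ of lengths $u_j+2^j$, for $j\ge k$. Window $j$ ends by time $t+g_j/6$. Let $\sigma$ be the first time lying in some window $j$ with $K\rho(a_j,\sigma)\le g_j^{-d}$. By (2.3),
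$$m(0,\sigma)\le(3t/g_k+1/2)^d\,\pi(0,t).$$
Since $\sigma$ is independent of the first $t$ layers, Lemma 3.1 yields
$$\phi(t)\Big(1-\prod_{j\ge k}(1-r_j)\Big)\le\frac{3t}{g_k}+\frac12.$$
Taking $t=0$ gives $r_j\le1/2$ and $\sum_jr_j\le\log2$. For general $t$ it follows that
$$\phi(t)\sum_{j\ge k}r_j\le1+6t/g_k.\tag{6.1}$$

**Step 2.** Cut the environment into i.i.d. words by iterating the stopping time $2^{\kappa\wedge k}$, whose mean we call $\mu_k$. Let $s^*$ be the start of the first word with $\kappa>k$. By Wald's identity, $\mathbb Es^*\le\mu_k/\mathbb P(\kappa>k)$.

By time reversal and (2.2), a given interval of $u_k$ consecutive times contains some $s$ with $K\pi(s,s+2^k)<g_k^{-d}$ with probability at most $r_k$. A union bound over $\lfloor1/(2r_k)\rfloor$ such intervals gives $\mathbb Es^*\ge u_k/(8r_k)$. Hence $\omega_k\le288\,\mu_kr_k$.

Now $\mu_{k+1}=\mu_k+2^k\mathbb P(\kappa>k)\le\mu_k(1+288r_k)$. Therefore $\mu:=\mathbb E2^\kappa\le C2^{k_0}$. With $A_k=\sum_{j\ge k}\omega_j$, (6.1) becomes
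$$\phi(t)A_k\le C\mu\,(1+t/g_k).\tag{6.2}$$
In particular $A_{k_0}\le C\mu$. Since $\phi(2^k)\ge K^{1/d}\omega_k$, we also get
$$\omega_k\le C\mu K^{-1/(2d)}.\tag{6.3}$$

**Step 3.** Now cut the environment by iterating $2^\kappa$. Let word $i$ start at $s_i$, with $s_1=0$, and let $\kappa_i$ be its value of $\kappa$. Put $\Upsilon_i=g_{(\kappa_i-1)\wedge k}$ if $\kappa_i>k_0$, and $\Upsilon_i=0$ otherwise. Then $\mathbb E\Upsilon_1\le A_{k_0}$. Let $\mu'=4\max(\mu,A_{k_0})\le C\mu$.

The event
$$\{s_i\le4\mu i,\ \text{ and }\ \Upsilon_j<\mu'j\text{ for all }j<i\}$$
has probability at least $1/2$ and is independent of $\Upsilon_i$. Its intersections with $\{\Upsilon_i\ge\mu'i\}$ are disjoint as $i$ varies. On the $i$-th intersection, (2.2) gives $\pi(0,\lceil2g_k\rceil)\le(9\mu i/\Upsilon_i)^d$.

Let $n\le k$ satisfy $n>k_0$ and $2^{n/2}\ge\mu'$. Summing over $i$,
$$\phi(\lceil2g_k\rceil)\ge\frac1{18\mu}\,\mathbb E\big[\Upsilon_1\log^+(\Upsilon_1/\mu')\big]\ge\frac n{C\mu}\sum_{j=n}^k\omega_j.$$
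Choose $k$ minimal with $\sum_{j=n}^k\omega_j\ge A_n/2$. Then $A_k\ge A_n/2$, and (6.2) gives $A_n\le C\mu n^{-1/2}$.

We use (6.3) for $k<n$, and this last bound on dyadic ranges beyond $n$. This gives
$$\sum_kk^{2/5}\omega_k\le C\mu\big(n^{7/5}K^{-1/(2d)}+n^{-1/10}\big).$$
Take $n=\lceil K^{1/(3d)}\rceil$. ∎

### 6.2 Runs of good letters

In a run of consecutive good letters,
$$S_t-S_s\ge\frac{t-s}\lambda-\frac1{16}\log K\qquad\text{for all }s\le t.\tag{6.4}$$
This property is invariant under time reversal. Put
$$T_0=\lambda^{16},\qquad v=\lambda^{-9}.$$
Let $\mathcal F_0$ be the set of points having a descendant $T_0$ steps later. Let $\mathcal P_0$ be the set of points having an ancestor $T_0$ steps earlier.

**Lemma 6.1.** *Assume that (6.4) holds on $[t-T_0,t+T_0]$, and fix a group $z$.*
1. *With probability at least $1-K^3e^{-\lambda}$, both of the following hold. Some point at $(z,t)$ lies in $\mathcal F_0\cap\mathcal P_0$. Every point of $\mathcal F_0$ at $(z,t)$ is joined to every point of $\mathcal P_0$ at $(z',t+T_0)$, for all $|z'-z|\le vT_0$.*
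2. *If $S_{t+n}-S_t\ge-\log\lambda$ for $n\le\lambda^2$, each point at time $t$ lies in $\mathcal F_0$ with probability at least $\lambda^{-4}/2$. The time-reversed statement holds for $\mathcal P_0$.*

**Proof.** *Spreading.* Suppose that a group $z_0$ has at least $K^{1/2}$ infectives at time $s$. Put $a_s=K^{1/2}$ and $a_n=\min(K^{3/4},R_na_{n-1})$. By (6.4), we always have $a_n\ge K^{7/16}$, and $a_n\ge K^{11/16}$ once $n-s\ge\lambda^2$.

Let $P_n$ be the $n$-step law of the walk whose steps are uniform on $0$ and its $2d$ neighbours. We claim that, except with probability $e^{-\lambda}$, for all $n\le s+T_0$ every group $z'$ contains at least
$$a_n\big(P_{n-s}(z'-z_0)-(n-s)K^{-1/8}\big)$$
infectives.

Assume this at time $n-1$, and let $y=a_n(P_{n-s}(z'-z_0)-(n-s-1)K^{-1/8})$. If $y>0$, the count at time $n$ dominates a binomial variable with mean $K(1-e^{-y/K})\ge y-a_nK^{-1/4}$. A downward deviation of $a_nK^{-1/8}/2$ has probability at most $\exp(-K^{3/16}/8)$. A union bound proves the claim.

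By the local limit theorem, each group within distance $\lambda^8/2$ of $z_0$ then has at least $K^{3/5}$ infectives whenever $T_0/4\le n-s\le T_0$.

*Establishment.* Suppose that $S_{s+n}-S_s\ge-\log\lambda$ for $n\le\lambda^2$. By (6.4), $S_{s+n}-S_s$ first reaches $\frac23\log K$ at some $n\le\lambda^2$. Apply Lemma 2.1 and the Paley–Zygmund inequality at that time. With probability at least $\lambda^{-4}$, a point at time $s$ has at least $K^{2/3}/4$ descendants. Some group then contains $K^{1/2}$ of them. Together with the spreading estimate, this proves item 2.

By (6.4), a minimiser of $S$ over a window of length $2\lambda^2$ lies in its first half, so it is such a time $s$. Use $\lambda^5$ successive windows. Except with probability $e^{-\lambda}$, a point whose progeny lives for $2\lambda^7$ steps has by then produced $K^{1/2}$ descendants in one group.

*Item 1.* Take a point of $\mathcal F_0$ at $(z,t)$ and a point of $\mathcal P_0$ at $(z',t+T_0)$, and let $t_1=t+\lfloor T_0/2\rfloor$. Outside the exceptional events above, the first point has $K^{3/5}$ descendants at $(z,t_1)$. The second has $K^{3/5}$ ancestors at $(z,t_1+1)$. These two sets are independent of layer $t_1+1$. They are joined in that layer except with probability $\exp(-K^{1/5}/(b(2d+1)))$. Take a union bound over pairs of points.

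For the existence of a point in $\mathcal F_0\cap\mathcal P_0$, apply the spreading estimate twice, starting from the full group $z$ at time $t-T_0$. ∎

### 6.3 Proof of Proposition 4.1

We argue by induction on the number of walls. Extend the environment to all of $\mathbb Z$ by layers with $R_n=b$, each of which is a good letter.

**Step 1: scales.** Put $B=(\lambda^{11}/c_0)^4$ and
$$B_j=\lceil B(j+1)^{1/60}\rceil,\qquad T_{j+1}=B_jT_j,\qquad h_j=B_j^{3/4}T_j.$$
A wall of length $\ell$ has *level* $j$ if $T_{j-1}<\ell\le T_j$, with $T_{-1}=0$. We identify it with the corresponding slab of $\mathbb Z^{d+1}$.

We have $L(\ell)\ge j+1$ for such a wall. So if $C_0$ is large, its tail has length at least $BT_{j+1}$. Walls inside that tail therefore have level less than $j$. It follows that barriers of the same level $j$ do not overlap, and their walls are at least $BT_{j+1}$ apart.

Define $\mathcal F_j$ and $\mathcal P_j$ like $\mathcal F_0$ and $\mathcal P_0$, with $T_j$ in place of $T_0$. Let $v_0=v$, and $v_j=v/10$ for $j\ge1$. Property $\mathrm G_j$ holds at $(z,t)$ if both of the following are true.

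- Some point of $\mathcal F_j\cap\mathcal P_j$ at time $t$ lies within distance $v_jT_j/10$ of $z$. For $j=0$ we require it to lie in group $z$.
- Every point of $\mathcal F_j$ at $(z,t)$ is joined to every point of $\mathcal P_j$ at $(z',t+T_j)$, for all $|z'-z|\le v_jT_j$.

This property allows us to *steer*. Suppose that $\mathrm G_j$ holds within distance $T_j$ of a point of $\mathcal F_j$, whose group is at distance $\delta$ from a target group. Then this point is joined to a point of $\mathcal F_j\cap\mathcal P_j$, $T_j$ steps later, whose distance from the target is at most
$$\max\big(\delta-\tfrac23v_jT_j,\ \tfrac1{10}v_jT_j\big).\tag{6.5}$$
The same holds backwards in time from a point of $\mathcal P_j$.

**Step 2: defects.** A *$j$-cell* is a cube of the grid of mesh $T_j$. A *$0$-defect* is a $0$-cell containing a position where $\mathrm G_0$ fails although no wall is within distance $20T_0$. A $(j+1)$-cell is a *$(j+1)$-defect* if one of the following occurs within distance $10T_{j+1}$ of it.

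- (D1) For some $i$ with $j-120\le i\le j$, there are two $i$-defects more than $30T_i$ apart.
- (D2) There is a position $(z,s)$ with these properties: $z\in T_j\mathbb Z^d$; $s$ is the start of a wall of level $j$ that has no wall of higher level within distance $30T_j$; and no open path from time $s-30T_j$ to time $s+30T_j$ stays within distance $\sqrt{B_j}\,T_j$ of $z$.

Whether a $j$-cell is a defect depends only on edges within distance $12T_j$ of it. Let $\epsilon_j$ be the supremum over cells of the probability of being a $j$-defect. We claim that
$$\epsilon_j\le B_j^{-\nu},\qquad\nu=500(d+1).\tag{6.6}$$
For $j=0$ this follows from Lemma 6.1.

Consider a wall as in (D2). The interval $[s-30T_j,s]$ is the final part of a balanced interval that does not contain this wall. Some unit of the wall's tail ends at a time $s'\in[s+30T_j,s+31T_j]$. The stretch from the end of the wall to $s'$ is balanced too. By item 1 for fewer walls and (2.2),
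$$\rho(s-30T_j,s')\ge\lambda^{-10}c_0.$$
Take $\sqrt{B_j}/200$ points at time $s'$ near $z$, spaced $130T_j$ apart. They have ancestors at time $s-30T_j$ independently, and the corresponding paths stay in the required region. So the failure in (D2) has probability at most $\exp(-B_j^{1/4})$ for each $(z,s)$.

The two defects in (D1) are independent. Counting positions and pairs of cells gives
$$\epsilon_{j+1}\le(23B_j)^de^{-B_j^{1/4}}+121\,B_j^{\nu/2}\max_{j-120\le i\le j}\epsilon_i^2.$$
The ratios $B_{j+1}/B_i$ involved are bounded, so (6.6) follows by induction.

**Step 3: a deterministic lemma.** A position is *$j$-regular* if its $j$-cell is not a defect and no wall of level at least $j$ is within distance $20T_j$. It is *$j$-clear* if no $j$-defect and no wall of level $j$ is within distance $h_j$.

**Lemma 6.2.**
- (a) *Property $\mathrm G_j$ holds at every $j$-regular position.*
- (b) *Consider a $j$-clear point within distance $3T_{j+1}$ of a $(j+1)$-regular position. If it is in $\mathcal F_j$, then it is in $\mathcal F_{j+1}$. The same holds for $\mathcal P_j$ and $\mathcal P_{j+1}$.*

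**Proof.** Statement (a) holds for $j=0$ by definition. Assume (a) up to level $j$ and (b) below level $j$. Let $(z_0,t)$ be $(j+1)$-regular, and write $T'=T_{j+1}$. Within distance $8T'$ of this position, the $j$-defects lie in a set of diameter $32T_j$. In the same region there is at most one wall of level $j$, and none of higher level.

*Long paths.* We show that for each $z$ with $|z-z_0|\le3T'$, an open path crosses $[t-5T',t+5T']$ while staying within $6\sqrt{B_j}T_j$ of $z$.

Choose $z'\in T_j\mathbb Z^d$ within $4\sqrt{B_j}T_j$ of $z$, such that the vertical tube of radius $2\sqrt{B_j}T_j$ around $z'$ avoids these defects. If no wall of level $j$ is within $7T'$ of $t$, start from the point given by $\mathrm G_j$ at $(z',t)$, and steer towards $z'$ in both time directions. Otherwise, (D2) fails, which provides a path across the wall. Extend this path by steering from its points at times $s\pm29T_j$. All positions used for steering are $j$-regular.

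These long paths give the first half of $\mathrm G_{j+1}$.

*Proof of (b).* Let $x\in\mathcal F_j$ be a $j$-clear point at a position $(z,t')$. All positions within $h_j/2$ of it are $j$-regular. Take the long path near $z$, and its point at time $t'+nT_j$, where $n=\lceil200\sqrt{B_j}/v\rceil$. Steer backwards from this point towards $z$ for $n-1$ steps.

By (6.5), we reach a point of $\mathcal P_j$ at time $t'+T_j$ within $v_jT_j$ of $z$, without leaving the regular region. By $\mathrm G_j$, $x$ is joined to this point, hence to the long path. So $x\in\mathcal F_{j+1}$. The argument for $\mathcal P$ is symmetric.

*Exposed times.* Call a position *exposed* if it is within $2h_i$ of a wall of level $i$ or of an $i$-defect, for some $i\le j$. Consider any path on $[t,t+T']$ that stays within $3T'$ of $z_0$. We show that it is exposed at no more than a fraction $CB^{-1/4}\le v/100$ of the times $t+rT_0$.

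A wall of level $i$ accounts for a fraction at most $6h_i/T'$. First consider the relevant barriers of length at most $T'$. They lie in an interval of length $5T'$. Each has good letters of total length at least $Bh_i/2$ among the units of its tail, and these sets of letters are disjoint. So their $h_i$ sum to at most $10T'/B$. There are at most four longer relevant barriers per level. Their $h_i$ sum to at most $8h_j\le8B^{-1/4}T'$.

For $i\ge j-120$, the nearby $i$-defects lie in one set of diameter $32T_i$, because (D1) fails. They account for a fraction at most $6h_i/T'$.

For $i<j-120$, cut time into blocks of length $T_{i+121}$. If the path begins a block inside an $(i+121)$-defect, the whole block is counted at that higher level. Otherwise (D1) fails for that cell, and the $i$-defects account for a fraction at most $6h_i/T_{i+121}\le6B^{-1}(i+1)^{-2}$ of the block. Summing these contributions proves the bound.

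*Second half of $\mathrm G_{j+1}$.* Let $x\in\mathcal F_{j+1}$ be at $(z_0,t)$. Let $y\in\mathcal P_{j+1}$ be at time $t+T'$, within $vT'/10$ of $z_0$. We build a path from $x$ in steps of $T_0$, always keeping its endpoint connected to time $t+T'$.

At an exposed position, follow any path leading to time $t+T'$. At an unexposed position, steer at level $0$ towards $z_0$. The new point is in $\mathcal F_0$ and is $i$-clear for all $i\le j$. By (b) at levels $0,\dots,j$, it is in $\mathcal F_{j+1}$, as required. Build a backward path from $y$ in the same way.

Let $\delta$ be the distance from one of these paths to $z_0$. By (6.5), $\max(\delta,vT_0/10)$ does not increase at unexposed steps. It decreases by at least $\frac25vT_0$ at those with $\delta>vT_0/2$. It increases by at most $T_0$ at exposed steps.

So each path is exposed, or has $\delta>vT_0/2$, at no more than a fraction $3/10$ of its steps. Hence, for some $r$, the forward path at time $t+rT_0$ and the backward path at time $t+(r+1)T_0$ are both unexposed and within $vT_0/2$ of $z_0$. Property $\mathrm G_0$ joins them, so $x$ is joined to $y$. ∎

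**Step 4: conclusion.** Call a position *$j$-safe* if, for all $i\ge j$, no wall of level $i$ and no $i$-defect is within distance $2h_i$. By Lemma 6.2, $\mathrm G_j$ holds there. Moreover, every point of $\mathcal F_j$ within distance $T_j$ of it lies in all $\mathcal F_i$ with $i\ge j$, and likewise for $\mathcal P$. When the condition on walls holds, (6.6) shows that the position is $j$-safe with probability at least $1-1/B$.

*Item 1.* A wall of level $i$ ends at least $BT_{i+1}$ before $T$. So any position at time $T$ is $0$-safe with probability at least $1-1/B$. Also $T$ is the end of a good letter, so $S_T-S_{T-n}\ge0$ for $n\le T_0$. By Lemma 6.1, a point at time $T$ lies in all $\mathcal P_i$ with probability at least $\lambda^{-4}/2-1/B\ge\lambda^{-5}$.

*Crossing from $0$ to $T$.* For $T\ge\lambda^{26}$, choose $j'$ with $100T_{j'}/v\le T<100T_{j'+1}/v$. All walls have level less than $j'$. By (6.6), all positions within distance $3T$ of the origin are $j'$-regular with probability at least $1-1/B$.

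On this event, consider a point at time $0$ lying in all $\mathcal F_i$ with $i$ large. It is joined to every point of $\mathcal P_{j'}$ at time $T$ whose group is within $vT/30$ of its own. Indeed, follow a long path for fewer than $T_{j'}$ steps, so that the remaining time is a multiple of $T_{j'}$. Then steer at level $j'$, and finish with $\mathrm G_{j'}$.

*Item 2.* Let $j\le j'$ be maximal with $T_j\le r$. No wall has level $j$ or more, so $(z,0)$ is $j$-safe with probability at least $1-1/B$. In that case $\mathrm G_j$ provides a point at time $0$, within $T_j/10$ of $z$, that lies in all $\mathcal F_i$ with $i\ge j$. By the previous paragraph and the proof of item 1, it is an ancestor of the given point with probability at least $\lambda^{-4}/2-3/B\ge\lambda^{-5}$.

*Item 3.* Walls of level $i$ now start after time $BT_{i+1}$. So $(0,0)$ is $0$-safe with probability at least $1-1/B$. In that case some individual of group $0$ lies in all $\mathcal F_i$, which gives the first claim.

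Under the additional hypotheses, take a point at $(0,0)$ and a point at $(z,T)$ with $|z|\le vT/40$. They lie in $\mathcal F_0$ and $\mathcal P_0$ respectively, independently, each with probability at least $\lambda^{-4}/2$. So they are joined with probability at least $\lambda^{-8}/4-3/B\ge\lambda^{-9}$. Summing over the second point gives the bound on $m(0,T)$. ∎

### 6.4 Proof of Proposition 4.2

Put $\Gamma=\lceil(16c_0^{-2})^{1/\gamma}\rceil$, and take $C_0$ large enough that $\lambda^{C_0}\ge\Gamma$.

**Step 1: growth.** Suppose that $[t,t']$ is balanced, that its barriers have length at most $t$, and that $t'-t\ge\Gamma t$. We claim that
$$\rho(0,t')\ge c_0\min\big(1,\Gamma^d\rho(0,t)\big).\tag{6.7}$$
Apply item 2 of Proposition 4.1 with $r=tT_0$ to the admissible $z\in5r\mathbb Z^d$. Their number $n$ is at least $(\Gamma\lambda^{-26})^d$. Ancestors at time $t$ found near distinct such $z$ are more than $2t$ apart, so they have ancestors at time $0$ independently. By concavity,
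$$\rho(0,t')\ge\lambda^{-5}\big(1-(1-\rho(0,t))^n\big),$$
which gives (6.7).

**Step 2: reading a unit.** We define a procedure that reads one unit from time $0$. If the first letter is good, it is the unit. Otherwise we construct stopping times $t_0<t_1<\cdots$, where $t_0$ is given by the opening rule. Call $t_j$ a *checkpoint* if $\rho(0,t_j)\ge c_0$.

Write $t=t_j$. Put $\Delta=\lceil M(t)t\rceil$ if $t$ is a checkpoint, and $\Delta=\Gamma t$ otherwise. From time $t$, read successive units, called *children*, by the same procedure. The *stage* ends, at time $t_{j+1}$, as soon as one of two things happens:

- a child is completed at a time at least $t+\Delta$;
- a child reaches one of its own checkpoints more than $t/(2M(t))$ steps after its start. We then abandon that child and call the stage *interrupted*.

The procedure terminates after a stage that starts at a checkpoint, is not interrupted, and of which good letters among the children make up at least half. We then set $\ell=t_j$ and $H=t_{j+1}$. If it never terminates, we set $\ell=H=\infty$. Children start at positive times, so all this is well defined by induction on time.

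By the same induction, a terminating procedure produces a barrier with wall $[0,\ell]$ and total length $H\le2M(\ell)\ell$. Indeed, in an uninterrupted stage each child barrier has a wall of length at most $t/(2M(t))$, hence total length at most $t$.

If a stage ends at a finite time, then item 1 of Proposition 4.1 and (2.2) give
$$\rho(0,t_{j+1})\ge\lambda^{-5}c_0\,\rho(0,t_j).\tag{6.8}$$

Set $\ell=0$ for a good letter, and put $F(N)=\mathbb E\Psi(\ell\wedge N)$. Then
$$\mathbb E[H\wedge N;\,\mathsf B]\le2\lambda^{C_0}F(N).$$
A union bound over starting times gives:

$(*)$ Except with probability $2\lambda^{C_0}F(N)$, when units are read successively from time $0$, every barrier starting at a time $s<N$ has length at most $s$.

**Step 3: a Lyapunov estimate.** We show that there are $C_2,C_3$ such that
$$F(N)\le\lambda^{-C_2}\quad\Longrightarrow\quad\mathcal H(N)\ \text{ and }\ F(N)\le\lambda^{C_3}W(N).\tag{6.9}$$

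Let $\lambda^{27}\le w\le N$. On the event in $(*)$, some unit ends at a time in $[w/2,w]$. By (4.2), $D\le\log\lambda$ except with probability $\lambda^{-p}$. Item 3 of Proposition 4.1 then shows that $[0,w]$ is fertile. This proves $\mathcal H(N)$.

For $t_j<N$, put
$$\Phi_j=\begin{cases}\Psi(t_j)&\text{if $t_j$ is a checkpoint,}\\ \Gamma^2\,\Psi(t_j)\,\rho(0,t_j)^{-(1+\gamma)/d}&\text{otherwise.}\end{cases}$$
At the first $j$ with $t_j\ge N$, put $\Phi_j=\Psi(N)$. Set $\Phi_j=0$ after that index, and also after the terminating stage. Then $\Psi(\ell\wedge N)\le\sum_j\Phi_j$.

Condition on the environment up to $t=t_j<N$, and write $M=M(t)$. The children are i.i.d., and at most $\Delta\le2Mt$ of them are read. We use that $\Psi(us)\le2u\Psi(s)$ for $1\le u\le K+s$. There are three ways in which the procedure can continue.

*An uninterrupted stage that does not start at a checkpoint.* Here $t_{j+1}\le2\Gamma t$, so $\Psi(t_{j+1})\le4\Gamma\Psi(t)$. By (6.7) and the choice of $\Gamma$,
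$$\Phi_{j+1}\le\max\big(4/\Gamma,\ 4c_0^{-2}\Gamma^{-\gamma}\big)\Phi_j\le\Phi_j/4.$$

*A stage that is interrupted or never ends.* Some child then has wall length $\ell'>t/(2M)$, possibly infinite, and $t_{j+1}\le t+\Delta+\ell'\le7M^2\ell'$. Summing over the children, the mean of $\Psi(t_{j+1}\wedge N)$ on this event is at most
$$2Mt\cdot14M^2F(N)=28\lambda^{3C_0}F(N)\Psi(t).$$
By (6.8), this case contributes at most $\lambda^CF(N)\Phi_j$ to the conditional mean of $\Phi_{j+1}$.

*An uninterrupted stage from a checkpoint, with too few good letters.* Let $\xi_i$ be the length of child $i$ if it is a barrier with a wall of length at most $t/(2M)$, and $0$ otherwise. Then $\xi_i\le t$ and $\mathbb E\xi_i\le2\lambda^{C_0}F(N)$. This case requires $\sum_{i\le\Delta}\xi_i\ge Mt/2$. By Chebyshev's inequality, its probability is at most $64\lambda^{C_0}F(N)/M$. Since $t_{j+1}\le2Mt$, it also contributes at most $\lambda^CF(N)\Phi_j$, by (6.8).

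If $C_2$ is large, the conditional mean of $\Phi_{j+1}$ is therefore at most $\Phi_j/2$. Given the environment up to $t_0$, the mean of $\Psi(\ell\wedge N)$ is thus at most $\min(\Psi(N),2\Phi_0)$. This proves (6.9).

**Step 4: conclusion.** Choose $\varepsilon$ so small that $4\lambda^{C_3}K^{-c}\le\lambda^{-C_2}$. The statement $\mathcal H(1)$ is void, so $F(1)=W(1)\le K^{-c}$. Also $F(N+1)\le4F(N)$. By (6.9) and induction, $F(N)\le\lambda^{C_3}K^{-c}$ for all $N\le N_*$.

On the event in $(*)$, apply item 3 of Proposition 4.1 up to the first end of a unit at or after time $N$. Taking $C_2\ge C_0+2$, we obtain
$$\mathbb P(\tau^K>N)\ge1-2\lambda^{C_0}F(N)-1/\lambda\ge1-2/\lambda.\qquad∎$$
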